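\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Dp}{D_\varphi}
\newcommand{\Pois}{\operatorname{Pois}}

\title{Homogenization in the Blackwell order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ statistical experiments on the same $M$ hypotheses, one may
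perform each of them once, or draw $n$ independent observations from
their average. We prove that the second design can be simulated
exactly from a random number $N$ of replications of the first. The
law of $N$ depends only on $M$. It has a geometric tail and mean
$O(\log M/\log\log M)$, whatever the number and the nature of the
experiments. This order is optimal, and no bounded $N$ suffices.
Homogenization therefore becomes a Markov kernel after replication,
and the resulting comparison holds with constant one for every loss
function and every $f$-divergence. As consequences, we extend
Kontorovich's local-to-global principle from two hypotheses to any
finite number, and obtain a convex-order inequality for sums of
independent random vectors.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} comparison of experiments, Blackwell order,
homogenization, $f$-divergence, exact simulation, convex order.

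\smallskip
\noindent\textbf{MSC Classification:} 62B15, 60E15, 94A17.

\section{Introduction}

Let $\Theta$ be a set of $M\ge2$ hypotheses, and let
$\cE_i=(P_{i,\theta})_{\theta\in\Theta}$, $1\le i\le n$, be experiments
on one standard Borel space. Write
\[
 \cE=\Bigl(\bigotimes_{i=1}^nP_{i,\theta}\Bigr)_{\theta\in\Theta},
 \qquad
 \bar\cE=\Bigl(\frac1n\sum_{i=1}^nP_{i,\theta}\Bigr)_{\theta\in\Theta}.
\]
The passage from the fixed design $\cE$ to the random design
$\bar\cE^{\otimes n}$ is called \emph{homogenization}. For $M=2$,
Kontorovich proved the inequality
\begin{equation}
 D(\bar\cE^{\otimes n})\le C\,D(\cE)
 \label{eq:hom}
\end{equation}
when $D$ is total variation \cite{KBer,KTV}, and then determined the
$f$-divergences for which it holds \cite{Kf}. It fails for many of
them, including $\chi^2$. In particular, as was observed at the outset
in \cite{KBer}, homogenization is not a Markov kernel.

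Behind \eqref{eq:hom} lies a question that does not mention any
divergence: how much more informative than $\cE$ can
$\bar\cE^{\otimes n}$ be? We answer it by counting the replications of
$\cE$ that are needed to reproduce $\bar\cE^{\otimes n}$.

For experiments $\cF=(Q_\theta)$ and $\cF'=(Q'_\theta)$, write
$\cF\preceq\cF'$ if one Markov kernel maps $Q'_\theta$ to $Q_\theta$
for every $\theta$. This is the order of Blackwell \cite{Blackwell}.
It implies that, in every decision problem, each risk function
attainable with $\cF$ is attainable with $\cF'$. If $N$ is a random
integer whose law does not depend on $\theta$, then $\cE^{\otimes N}$
denotes the experiment in which one first draws $N$ and then observes
$N$ independent copies of $\cE$.

The direct way to simulate $\bar\cE^{\otimes n}$ is to draw $n$ uniform
indices and replicate $\cE$ as often as the most frequent index occurs.
This takes about $\log n/\log\log n$ replications. Our main result
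removes the dependence on $n$, with no approximation error and no
assumption on the likelihood ratios. With fewer replications, some
experiments are requested more often than they have been performed,
and the kernel must produce the missing observations with the help of
the other experiments.

\section{A replication principle}

\begin{theorem}[Replication principle]
\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$M\ge2$ and $0<\varepsilon\le1/2$, put
\begin{equation}
 k=\left\lceil
 C\,\frac{\log(M/\varepsilon)}{\log\log(M/\varepsilon)}\right\rceil,
 \label{eq:k}
\end{equation}
and let $N=kG$, where $G$ is geometric with $\Pp(G>j)=\varepsilon^j$,
$j=0,1,\ldots$. Then, for every $n$ and all experiments
$\cE_1,\ldots,\cE_n$ on $M$ hypotheses,
\begin{equation}
 \bar\cE^{\otimes n}\preceq\cE^{\otimes N}.
 \label{eq:main}
\end{equation}
\end{theorem}

As always in the Blackwell order, the kernel may depend on the
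experiments but not on the true hypothesis. Placing the $\cE_i$ on
disjoint spaces shows that \eqref{eq:main} also holds when the sampled
indices are revealed.

The number of replications must be unbounded, even for $M=2$. Let
$\cE_1$ have maximal likelihood ratio $2$, and let the other
experiments be concentrated at a point outside its sample space. The
maximal likelihood ratio of $\bar\cE^{\otimes n}$ is $2^n$, and a kernel
cannot increase this quantity. Hence \eqref{eq:main} forces
$\Pp(N\ge n)>0$. The mean in Theorem~\ref{thm:main} is also of the
right order.

\begin{theorem}[Optimal number of replications]
\label{thm:optimal}
Let $\mathsf R(n,M)$ be the infimum of $\E N$ over the laws of $N$ for
which \eqref{eq:main} holds for all families of $n$ experiments on $M$
hypotheses. If $m=\min\{n,M\}\ge3$, then, up to absolute constants,
\[
 \mathsf R(n,M)\asymp\frac{\log m}{\log\log m}.
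\]
\end{theorem}

\subsection{Divergences of several distributions}

A \emph{generator} is a lower semicontinuous, convex, positively
homogeneous function $\varphi:[0,\infty)^\Theta\to(-\infty,\infty]$
that is finite on $(0,\infty)^\Theta$ and vanishes at
$\one=(1,\ldots,1)$. If $\cF$ has the vector of densities $p$ with
respect to $\lambda$, set
\[
 \Dp(\cF)=\int\varphi(p)\dd\lambda.
\]
These are the $f$-dissimilarities of \cite{GN}. For $M=2$ they are the
$f$-divergences. Subtracting a supporting linear function at $\one$
does not change $\Dp$, so we always take $\varphi\ge0$. By data
processing, Theorem~\ref{thm:main} gives
\begin{equation}
 \Dp(\bar\cE^{\otimes n})
 \le\sum_{j\ge1}(1-\varepsilon)\varepsilon^{j-1}\Dp(\cE^{\otimes kj})
 \label{eq:all-div}
\end{equation}
for \emph{every} generator, including those for which \eqref{eq:hom}
fails. The validity of \eqref{eq:hom} is thus a question about the
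growth of $\Dp$ under replication.

\begin{corollary}[Local-to-global principle for $M$ hypotheses]
\label{cor:local}
For each generator $\varphi$, these conditions are equivalent.
\begin{enumerate}
 \item[(i)] $\Dp$ satisfies \eqref{eq:hom} with a constant $C_\varphi$
 independent of $n$ and of the experiments.
 \item[(ii)] $\Dp$ satisfies \eqref{eq:hom} with some constant $K$ for
 $n=2$ on an alphabet of $2M+1$ letters.
 \item[(iii)] For some finite $A\ge1$,
 $\Dp(\cF\otimes\cF')\le A[\Dp(\cF)+\Dp(\cF')]$ whenever $\cF$ and
 $\cF'$ have at most $M$ outcomes each.
\end{enumerate}
One may take $C_\varphi=2(2k)^{\log_2(2A)}$, where $k$ is given by
\eqref{eq:k} with $\varepsilon=1/(4A)$.
\end{corollary}

\subsection{A convex-order inequality}

\begin{corollary}[Sums of independent vectors]
\label{cor:sums}
Let $Z_1,\ldots,Z_n$ be independent centered random vectors in $\R^d$,
and let $S_1,S_2,\ldots$ be independent copies of their sum. Let
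$\widetilde S$ be the sum of $n$ independent draws from the average of
their laws. If $N$ is as in Theorem~\ref{thm:main} with $M=d+1$,
independent of the $S_j$, then every convex $g:\R^d\to\R$ satisfies
\[
 \E g(\widetilde S)\le\E g(S_1+\cdots+S_N).
\]
\end{corollary}

\section{Related work}

The closest results are those of Kontorovich. Inequality
\eqref{eq:hom} was proved for total variation between Bernoulli
products in \cite{KBer}, and between arbitrary products in \cite{KTV}.
The appendix of \cite{KBer} constructs a kernel without replication in
one special case, where the two Bernoulli parameter vectors are
complementary. The characterization in \cite[Theorem~2.1]{Kf} has two
parts. An elementary reduction \cite[Section~6]{Kf} passes from binary
alphabets to the doubling inequality $D(\cF^{\otimes2})\le CD(\cF)$.
The main part passes from two factors to $n$, using Klass's moment
estimates \cite{Klass}, a thinning inequality, and Poissonization.
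Inequality \eqref{eq:all-div} replaces the second part, and so recovers
that theorem. For $M=2$ the reduction in \cite{Kf} gives a smaller
alphabet than our condition (ii). We follow \cite{KTV,Kf} in retaining
the indices and \cite{Kf} in using Poisson multiplicities. The other
estimates in those papers concern a scalar likelihood ratio and are not
used here.

Mu, Pomatto, Strack and Tamuz \cite{MPST} for two hypotheses, and
Farooq, Fritz, Haapasalo and Tomamichel \cite{FFHT} for several, give
conditions under which large powers of one experiment dominate those
of another. The sample size required there depends on the experiments,
whereas Theorem~\ref{thm:main} is uniform. Producing additional
observations up to an error in total variation is studied by Le Cam
\cite{LeCam} and in work on sample amplification \cite{AGHSV}. An
additive error of that kind gives no control of small or unbounded
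divergences. Total variation between products is now known up to
absolute constants \cite{AKVZ}; that result concerns a single decision
problem.

Several devices below have classical sources. Converting a bounded
unbiased estimator into a coin is the basic step in Bernoulli factories
\cite{KO,NP}. Lemma~\ref{lem:markov} is a Markov inequality for
exponential sums in the manner of Newman \cite{Newman} and its $L^2$
version \cite{BEZ}. The tests of Section~\ref{sec:far} combine Chernoff
bounds with the familiar majority vote over blocks.

\section{Outline of the proof}

\subsection{Sparse sampling and a norm}

Once $k$ replications have been set aside, only a fraction of roughly
$1/k!$ of the experiments need further observations. It therefore
suffices to simulate a Poisson sample whose intensity $q$ is an inverse
power of $M/\varepsilon$; see Theorem~\ref{thm:sparse}. All polynomial
losses are absorbed by $q$.

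We regard the probability of an outcome as a vector indexed by
$\Theta$. The norm of a vector is defined to be the cost of estimating
it without bias by bounded functions of replications of $\cE$. This
makes $\Cx^\Theta$ a Banach algebra. A simulation whose relative error
is small in this norm can be corrected exactly, and
Lemma~\ref{lem:harnack} expresses this fact in dual form.

\subsection{Separated and nearby hypotheses}

We group the hypotheses into clusters by Hellinger distance. One
replication identifies the cluster with high probability. A division
lemma turns this pointwise statement into a bound in the algebra norm
(Section~\ref{sec:far}). Within a cluster, the likelihood ratios of
single observations satisfy a summability estimate independent of $n$
(Section~\ref{sec:near}). As a result, all observations outside an
exceptional set of bounded mass can be generated from one reference
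hypothesis and then reweighted. The exceptional observations are taken
from the data.

This yields a simulation that fails with a small probability. To remove
the failures, we construct a second kernel that always produces an
output, and whose output law is small enough in norm to be subtracted
from the target (Section~\ref{sec:comparison}). The two kernels are
combined in Section~\ref{sec:completion}.

\section{Reduction to sparse Poisson sampling}

Call a generator \emph{polyhedral} if it is a maximum of finitely many
linear functions. We use the Blackwell--Sherman--Stein theorem
\cite{Blackwell,Torgersen}: for experiments on standard Borel spaces
with finite $\Theta$, one has $\cF\preceq\cF'$ if and only if
$\Dp(\cF)\le\Dp(\cF')$ for all polyhedral generators. The inequality
then holds for all generators.

Let $\Pi_q$ be the experiment in which each $\cE_i$ is performed an
independent $\Pois(q)$ number of times, with the indices recorded.

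\begin{theorem}[Sparse Poisson sampling]
\label{thm:sparse}
There is an absolute constant $r_0$ with the following property. Let
$r\ge\max\{M,r_0\}$ and $q=r^{-60}$, and let $G_1,\ldots,G_{10}$ be
independent geometric variables with $\Pp(G_l>j)=r^{-j}$. If the
$\cE_i$ have finite sample spaces and strictly positive probabilities,
then
\[
 \Pi_q\preceq\cE^{\otimes(1+G_1+\cdots+G_{10})}.
\]
\end{theorem}

This is proved in Sections~\ref{sec:algebra}--\ref{sec:completion}.

\begin{lemma}[Domination of the multiplicities]
\label{lem:counts}
Let $(N_i)$ be the counts of $n$ independent uniform draws from $[n]$.
Suppose that $0<q\le1/2$ and $7^{k_0}/k_0!\le q/2$. Then $(N_i)$ can be
coupled with independent $\Pois(q)$ variables $N_i'$ so that
$N_i\le k_0(1+N_i')$ for all $i$.
\end{lemma}

\begin{proof}
Let $Z_i$ be independent $\Pois(7)$ variables. Take an increasing set
$U$ of count vectors, and put $u=\Pp\{(N_i)\in U\}$. We claim that
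$\Pp\{(1+Z_i)\in U\}\ge u$. This is clear if $(1,\ldots,1)\in U$.
Otherwise $u\le1-n!/n^n\le1-e^{-n}$. The vector $(Z_i)$ counts a
$\Pois(7n)$ number of uniform draws, and this number is less than $2n$
with probability at most $e^{2n-7n(1-1/e)}\le e^{-n}/2$. Using two
batches of $n$ draws,
\[
 \Pp\{(Z_i)\in U\}\ge(1-e^{-n}/2)\,u(2-u)
 \ge(1-e^{-n}/2)(1+e^{-n})\,u\ge u.
\]
By Strassen's theorem \cite{Strassen}, domination on increasing sets
gives a coupling with $N_i\le1+Z_i$ for all $i$. For $j\ge1$, the
inequality $(k_0j)!\ge(k_0!)^jj!$ gives
\[
 \Pp(1+Z_i>k_0j)\le\frac{7^{k_0j}}{(k_0j)!}
 \le\frac{(q/2)^j}{j!}\le\Pp(N_i'\ge j).
\]
Hence we can also arrange $1+Z_i\le k_0(1+N_i')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that the experiments are finite and strictly positive. Put
$r=\max\{r_0,10M/\varepsilon\}$ and $q=r^{-60}$. Let $k_0$ be the least
integer allowed in Lemma~\ref{lem:counts}. Then
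$k_0=O(\log r/\log\log r)$, so $12k_0\le k$ if $C$ is large enough.

Apply Theorem~\ref{thm:sparse} to the experiments $\cE_i^{\otimes k_0}$,
and add $k_0$ further replications. From $k_0(2+\sum_lG_l)$
replications of $\cE$ we obtain $k_0(1+N_i')$ independent observations
from each $\cE_i$. Draw $(N_i)$ from its conditional law given
$(N_i')$, keep $N_i$ of the observations from $\cE_i$, and put the
retained observations in uniformly random order. The result is
$\bar\cE^{\otimes n}$. Moreover, $2+\sum_lG_l\le12\max_lG_l$, and
$\Pp(\max_lG_l>j)\le10r^{-j}\le\varepsilon^j$ for $j\ge1$. The number
of replications used is therefore stochastically at most $kG$, and
surplus replications can be discarded.

In general, approximate all densities in $L^1$ of a common dominating
probability measure by strictly positive simple densities. The
approximating experiments have a common finite sufficient partition.
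For polyhedral $\varphi$, the functional $\Dp$ is bounded and continuous
in total variation. Thus \eqref{eq:all-div} passes to the limit, and
the Blackwell--Sherman--Stein theorem gives \eqref{eq:main}.
\end{proof}

\section{Consequences and quantitative dependence}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Clearly (i) implies (ii). Assume (ii). Let $\cE_1$ be the equal mixture
of $\cF$ and $\cF'$ on disjoint alphabets, and concentrate $\cE_2$ at
one more letter. Then $\Dp(\cE)=\frac12[\Dp(\cF)+\Dp(\cF')]$, while
$\Dp(\bar\cE^{\otimes2})\ge\frac18\Dp(\cF\otimes\cF')$. This gives
(iii) with $A=\max\{1,4K\}$.

Assume (iii), and let $\cF$ be a finite experiment with nonzero
probability vectors $p(\omega)$. The polytope
$\{t\ge0:\sum_\omega t_\omega p(\omega)=\one\}$ has vertices $t^\alpha$
with at most $M$ nonzero entries. Each vertex defines an experiment
$\cF_\alpha$ with probability vectors $t^\alpha_\omega p(\omega)$.
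Write the point $t\equiv1$ as a convex combination
$\sum_\alpha\lambda_\alpha t^\alpha$. By homogeneity,
\[
 \Dp(\cF^{\otimes2})
 =\sum_{\alpha,\beta}\lambda_\alpha\lambda_\beta
   \Dp(\cF_\alpha\otimes\cF_\beta)
 \le2A\sum_\alpha\lambda_\alpha\Dp(\cF_\alpha)=2A\,\Dp(\cF).
\]
For arbitrary $\cF$, apply this on increasing finite $\sigma$-fields
that generate the densities. Martingale convergence, lower
semicontinuity and Fatou's lemma handle the left side, and data
processing handles the right side. With $a=\log_2(2A)$, iteration and
monotonicity give $\Dp(\cE^{\otimes j})\le(2j)^a\Dp(\cE)$. Insert this
in \eqref{eq:all-div} with $\varepsilon=2^{-a-1}$, and use
$\varepsilon^{j-1}j^a\le2^{-(j-1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sums}]
We use only that $\E N<\infty$ and that \eqref{eq:main} holds for all
families of $n$ experiments on $d+1$ hypotheses. By approximation in
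$L^1$ and monotone convergence, we may assume that the $Z_i$ take
finitely many values and that $g$ is a maximum of finitely many affine
functions. Let $P_{i,0}$ be the law of $Z_i$. For small $\gamma>0$ and
$1\le\theta\le d$, let $P_{i,\theta}$ have density
$z\mapsto1+\gamma z_\theta$ with respect to $P_{i,0}$.

Let $\widetilde L$ and $L^{(j)}$ be the vectors of likelihood ratios
against hypothesis $0$ in $\bar\cE^{\otimes n}$ and $\cE^{\otimes j}$.
Data processing gives
\[
 \E_0\,g\bigl((\widetilde L-\one)/\gamma\bigr)
 \le\sum_j\Pp(N=j)\,\E_0\,g\bigl((L^{(j)}-\one)/\gamma\bigr).
\]
As $\gamma\downarrow0$, the arguments of $g$ tend to $\widetilde S$ and
$S_1+\cdots+S_j$. Telescoping the product gives
$\E_0|L^{(j)}_\theta-1|\le\gamma j\sum_i\E|Z_{i,\theta}|$, so dominated
convergence applies to the sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
If $M\le n$, the upper bound is Theorem~\ref{thm:main} with
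$\varepsilon=1/2$. If $n<M$, take $N=\max_iN_i$, for which
$\Pp(N\ge j)\le n/j!$.

For the lower bound, let $N$ be admissible with finite mean, and put
$d=m-1$. Repeating a hypothesis shows that $N$ is admissible for $d+1$
hypotheses. Let $Z_i=\pm e_i\in\R^d$ with fair signs for $i\le d$, and
$Z_i=0$ for $i>d$. The preceding proof, applied to the maximum norm,
gives $\E N\ge\E\|\widetilde S\|_\infty$.

Let $j\ge1$ be the largest integer with $(2j)^j\le d$. For $i\le d$,
let $U_i$ be the event that index $i$ is drawn exactly $j$ times,
always with positive sign. Then
\[
 u:=\Pp(U_i)=\binom nj(2n)^{-j}(1-1/n)^{n-j}\ge e^{-1}(2j)^{-j}.
\]
For $i\ne i'$, the inequality $1-2/n\le(1-1/n)^2$ gives
$\Pp(U_i\cap U_{i'})\le(1-1/n)^{-2j}u^2\le16u^2$. Since $du\ge1/e$, the
second moment method yields $\Pp(\bigcup_iU_i)\ge1/(e+16)$. Hence
$\E N\ge j/19$, and $j\asymp\log m/\log\log m$.
\end{proof}

We have made no attempt to optimize the absolute constants or the
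exponent $60$. The kernel is obtained in part from the
Blackwell--Sherman--Stein theorem, and we do not claim that it can be
computed efficiently.

\section{An algebra of unbiased estimators}
\label{sec:algebra}

The rest of the paper proves Theorem~\ref{thm:sparse}. Numerical
inequalities are asserted for $r\ge\max\{M,r_0\}$, where $r_0$ is a
sufficiently large absolute constant. After deleting repeated
hypotheses, we may assume that the laws in $\cE$ are distinct and that
$M\ge2$.

Let $\Omega$ be the disjoint union of the sample spaces $\Omega_i$. For
$\omega\in\Omega_i$, put $p(\omega)=(P_{i,\theta}(\omega))_\theta$.
Products, quotients and functions of vectors in $\Cx^\Theta$ are taken
coordinatewise. Let $\cX=\prod_i\Omega_i$ and $P(x)=\prod_ip(x_i)$. For
$\phi:\cX^j\to\Cx$, write
\[
 P^j\phi=\sum_{x^1,\ldots,x^j\in\cX}
 \phi(x^1,\ldots,x^j)\,P(x^1)\cdots P(x^j)\in\Cx^\Theta,
\]
and write $P^j(U)$ when $\phi$ is the indicator of $U$. For $j=0$ these
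vectors are the multiples of $\one$. By sufficiency, $\Pi_q$ amounts to
observing independent counts $y_\omega\sim\Pois(qp_\theta(\omega))$.
The outcome $y=(y_\omega)$ has probability vector
\[
 F(y)=e^{-qn}\prod_{\omega\in\Omega}
 \frac{(qp(\omega))^{y_\omega}}{y_\omega!}.
\]

For $a\in\Cx^\Theta$, define
\[
 \|a\|=\inf\Bigl\{\sum_{j\ge0}r^j\sup|\phi_j|:
 a=\sum_{j\ge0}P^j\phi_j\Bigr\},
\]
where the sums are finite. The vectors $P(x)$ separate the points of
$\Theta$, so together with $\one$ they generate the algebra
$\Cx^\Theta$. Thus $\|a\|$ is finite. It is a norm, and tensor products
of estimators show that
\[
 \|a\|_\infty\le\|a\|,\qquad\|ab\|\le\|a\|\,\|b\|,\qquad\|\one\|=1.
\]
For real $a$, the $\phi_j$ may be taken real. If $\|a\|\le1/2$, the
power series gives $\|\log(\one+a)-a\|\le\|a\|^2$. By Auerbach's lemma,
there are linear functionals $v_1,\ldots,v_M$ of norm one on
$\R^\Theta$ such that
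\begin{equation}
 \|a\|\le\sum_{l=1}^M|v_l(a)|,\qquad a\in\R^\Theta.
 \label{eq:auerbach}
\end{equation}

\subsection{Reweighting}

Call $\Phi:[0,\infty)^\Theta\to[0,\infty)$ \emph{excessive} if it is
subadditive and positively homogeneous, and
\[
 \sum_{x\in\cX}\Phi(aP(x))\le r\,\Phi(a),\qquad a\ge0.
\]
If $j\ge1$ and $\phi_1,\ldots,\phi_l\ge0$ are functions on $\cX^j$ with
sum at most one, subadditivity and iteration give
\begin{equation}
 \sum_{u=1}^l\Phi(aP^j\phi_u)
 \le r^{j-1}\sum_{x\in\cX}\Phi(aP(x))\le r^j\Phi(a).
 \label{eq:tests}
\end{equation}

\begin{lemma}[Harnack inequality]
\label{lem:harnack}
Let $\Phi$ be excessive, $a\ge0$ and $b\in\R^\Theta$. Then
$\Phi(ae^b)\le e^{2\|b\|}\Phi(a)$. If $\|b\|<1$, then also
$\Phi(a(\one+b))\le(1+2\|b\|)\Phi(a)$.
\end{lemma}

\begin{proof}
Suppose that $b=\sum_jP^j\phi_j$, with real $\phi_j$,
$\beta_j=\sup|\phi_j|$ and $\sum_jr^j\beta_j<1$. Then
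\[
 \one+b=\Bigl(1-\sum_j\beta_j\Bigr)\one+\sum_jP^j(\phi_j+\beta_j),
 \qquad0\le\phi_j+\beta_j\le2\beta_j.
\]
The second assertion follows from \eqref{eq:tests}. For the first,
write $e^b=(e^{b/l})^l$, use $\|e^{b/l}-\one\|\le e^{\|b\|/l}-1$, and
let $l\to\infty$.
\end{proof}

\subsection{Two finite-dimensional estimates}

\begin{lemma}[Markov inequality]
\label{lem:markov}
Suppose that $a\in\R^\Theta$ and $\|e^{\ii ta}\|\le\Gamma$ for
$0\le t\le1$. With $\beta=1+\log\Gamma$,
\[
 \|a\|\le\Gamma\sqrt{\beta M}\,\bigl(\|a\|_\infty+2\beta M\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the span of the functions
$t\mapsto e^{\ii ta_\theta}$, with inner product
$\int_0^\infty f\bar g\,e^{-2\beta t}\dd t$. Its dimension $d$ is at
most $M$. Differentiation is an operator $\partial$ on $\mathcal H$
with eigenvalues $\ii a_\theta$. Integration by parts gives
\[
 \partial+\partial^*=2\beta I-E,\qquad
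 \langle Ef,g\rangle=f(0)\overline{g(0)}.
\]
The left side has trace zero, so the positive rank-one operator $E$ has
norm $2\beta d$. Consequently
$|g(0)|\le\sqrt{2\beta M}\|g\|_{\mathcal H}$, and
$\partial+\partial^*$ has Hilbert--Schmidt norm
$2\beta\sqrt{d(d-1)}\le2\beta M$. In an orthonormal basis that makes
$\partial$ upper triangular, $\partial$ and $\partial+\partial^*$ have
the same entries above the diagonal. The operator norm of $\partial$ is
therefore at most $\|a\|_\infty+2\beta M$.

Choose a complex linear functional $v$ of norm one with $v(a)=\|a\|$,
and put $f(t)=v(e^{\ii ta})$. Submultiplicativity gives
$|f(t)|\le\Gamma^{1+t}$, whence $\|f\|_{\mathcal H}\le\Gamma/\sqrt2$.
Since $\|a\|=|(\partial f)(0)|$, the lemma follows.
\end{proof}

For the next lemma, fix a partition of $[n]$ into $2M$ blocks, possibly
empty. The data of a block $B$ in $\cX^m$ are the coordinates indexed
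by $B$ in all $m$ replications.

\begin{lemma}[Division]
\label{lem:division}
Let $S\subseteq\Theta$, $\Lambda\in(0,\infty)^\Theta$ and
$0<\eta\le1/\|\Lambda\|$. For each $\sigma\in S$ and each block $B$,
let $U_{\sigma,B}\subseteq\cX^m$ be an event determined by the data of
$B$, with
\[
 P^m_\sigma(U_{\sigma,B})\le\eta\Lambda_\sigma.
\]
Let $U$ be an event on which, for every $\sigma\in S$, at least $M$ of
the events $U_{\sigma,B}$ occur. Then $P^m(U)/\Lambda$ agrees on $S$
with a vector of norm at most $(4M)^Mr^m\eta$.
\end{lemma}

\begin{proof}
At each point of $U$ we can greedily choose distinct blocks
$B(\sigma)$, $\sigma\in S$, such that all $U_{\sigma,B(\sigma)}$ occur.
Split $U$ into at most $(2M)^M$ pieces according to this choice. It
suffices to prove the bound $2^Mr^m\eta$ for one piece, which we again
call $U$.

Let $x_\sigma$ denote the data of $B(\sigma)$, and let $a(x_\sigma)$ be
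its probability vector. Put
$\rho(x_\sigma)=a(x_\sigma)_\sigma/\Lambda_\sigma$. Then
\[
 \prod_{\sigma\in S}\bigl(a(x_\sigma)-\rho(x_\sigma)\Lambda\bigr)=0
 \quad\text{on }S,
\]
because the factor indexed by $\sigma$ vanishes at $\sigma$. Multiply by
the probability vector of the remaining data, sum over $U$, and expand.
This gives $\sum_{I\subseteq S}(-\Lambda)^{|I|}u_I=0$ on $S$, where
\[
 u_I=\sum_{x_I}\Bigl(\prod_{\sigma\in I}\rho(x_\sigma)\Bigr)P^m(U_{x_I}).
\]
Here $U_{x_I}$ is the section of $U$ at $x_I=(x_\sigma)_{\sigma\in I}$,
viewed as a cylinder in $\cX^m$. It is empty unless each $x_\sigma$,
$\sigma\in I$, satisfies $U_{\sigma,B(\sigma)}$. Hence
$\|u_I\|\le\eta^{|I|}r^m$. Since $u_\varnothing=P^m(U)$, on $S$ we have
\[
 P^m(U)/\Lambda=\sum_{I\ne\varnothing}(-\Lambda)^{|I|-1}u_I,
\]
and each term on the right has norm at most $r^m\eta$.
\end{proof}

\section{Separated hypotheses}
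\label{sec:far}

\subsection{Scales and votes}

For $\theta,\sigma\in\Theta$ and $0\le s\le1/2$, put
\[
 J_{\theta\sigma}(s)=\sum_{i=1}^n
 \Bigl(1-\sum_{\Omega_i}p_\theta^{1-s}p_\sigma^s\Bigr),
 \qquad
 h(\theta,\sigma)=J_{\theta\sigma}(\tfrac12)
 =\frac12\sum_\Omega(\sqrt{p_\theta}-\sqrt{p_\sigma})^2.
\]
Each of the $n$ summands of $J_{\theta\sigma}(s)$ lies in $[0,1]$, and
$\sqrt h$ is a metric. For each \emph{level} $j\ge0$, set
\[
 H_j=2^jr^5,\qquad t_j=\frac{H_j}{8M}\ge\frac{2^jr^4}8.
\]
If $h(\theta,\sigma)\ge H_j$, use continuity and $J_{\theta\sigma}(0)=0$
to choose $s=s_j(\theta,\sigma)\in(0,1/2]$ with
$J_{\theta\sigma}(s)=H_j$. Otherwise put $s_j(\theta,\sigma)=1/2$. In
both cases, let
$w^j_{\theta\sigma}=(p_\sigma/p_\theta)^{s_j(\theta,\sigma)}$, a
function on $\Omega$.

\begin{lemma}[Truncation]
\label{lem:truncation}
Let $w=w^j_{\theta\sigma}$. Then $p_\theta\{w<1/2\}\le8H_j$. If
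$\{w<1/2\}\subseteq R\subseteq\Omega$, then
\[
 \sum_{\Omega\setminus R}p_\theta\,(1/w-1)\le5H_j+p_\theta(R).
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $\sum_{\Omega_i}p_\theta w^2\le1$. Therefore
\[
 \sum_\Omega p_\theta(1-w)^2\le2\sum_\Omega p_\theta(1-w)\le2H_j,
\]
which proves the first claim. The function $(1-w)+2(1-w)^2$ is at least
$1/w-1$ outside $R$, and at least $-1$ everywhere. Its sum against
$p_\theta$ is at most $5H_j$.
\end{proof}

We now choose the $2M$ blocks. We require that, whenever
$h(\theta,\sigma)\ge H_j$, every block contribute at least
$H_j/(4M)=2t_j$ to $J_{\theta\sigma}(s_j(\theta,\sigma))$. If indices
are assigned to blocks independently and uniformly, Chebyshev's
inequality bounds the probability of any one violation by $8M/H_j$.
The sum over blocks, pairs and levels is at most $32M^4/r^5<1$. Fix a
partition with no violations.

Given $m$ replications, say that a block \emph{votes for $\theta$ at
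level $j$} if, for every $\sigma$ with $h(\theta,\sigma)\ge H_j$, the
likelihood ratio $L$ of $\theta$ against $\sigma$ for its data satisfies
$L^{s_j(\theta,\sigma)}>e^{mt_j}$. For these $\sigma$ we have
$\E_\theta L^{-s_j(\theta,\sigma)}\le e^{-2mt_j}$ and $\E_\sigma L=1$.
Markov's inequality gives, for each block $B$,
\begin{align}
 P^m_\theta(B\text{ does not vote for }\theta)&\le Me^{-mt_j},
 \label{eq:miss}\\
 P^m_\sigma(B\text{ votes for }\theta)&\le e^{-mt_j/s_j(\theta,\sigma)}
 \qquad\text{if }h(\theta,\sigma)\ge H_j.
 \label{eq:false}
\end{align}
A hypothesis is \emph{accepted} at level $j$ if it receives more than
$M$ votes. Two accepted hypotheses have a voter in common, so they
satisfy $h<H_j$. At all sufficiently high levels, every hypothesis is
accepted.

\subsection{Clusters}

A \emph{cluster} is a connected component of the graph on $\Theta$ with
edges $\{h<H_0\}$. Inside a cluster, $h\le M^2H_0\le r^7$. Let $\one_c$
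be the indicator vector of a cluster $c$. Let $T_{c,m}$ be the
probability vector of the event that, on $m$ replications, some member
of $c$ is accepted at level $0$. For fixed $m$ these events are
disjoint. Put $\delta=e^{-t_0/2}$.

\begin{lemma}[Testing in the algebra norm]
\label{lem:clusters}
For every cluster $c$ and every $m\ge1$,
\[
 \|\one_c\|\le2r,\qquad\|\one_c(\one-T_{c,m})\|\le2r\delta^m.
\]
Suppose that $\Lambda\in(0,\infty)^\Theta$ satisfies
\begin{equation}
 \|\Lambda\|\le r^{40m},\qquad
 \Lambda_\sigma^{-s_0(\theta,\sigma)}\le r^{40m}
 \quad(\theta\in c,\ \sigma\notin c).
 \label{eq:moderate}
\end{equation}
Then $\|(\one-\one_c)T_{c,m}/\Lambda\|\le3r\delta^m$.
\end{lemma}

\begin{proof}
Note that $M(4M)^Mr^me^{-mt_0}\le\delta^m$. If no member of $c$ is
accepted, each of them misses at least $M$ votes. Apply
Lemma~\ref{lem:division} with $S=c$, denominator $\one$ and
$\eta=Me^{-mt_0}$, using \eqref{eq:miss}. It shows that $\one-T_{c,m}$
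agrees on $c$ with a vector $u$ of norm at most $\delta^m$.

Next split the event defining $T_{c,m}$ according to the first accepted
$\theta\in c$, in a fixed ordering of $\Theta$. For $\sigma\notin c$ and
$s=s_0(\theta,\sigma)\le1/2$, condition \eqref{eq:moderate} gives
\[
 e^{-mt_0/s}/\Lambda_\sigma\le(r^{40}e^{-t_0})^{m/s}\le e^{-mt_0}.
\]
Apply Lemma~\ref{lem:division} to each piece with $S=\Theta\setminus c$
and $\eta=e^{-mt_0}$, using \eqref{eq:false}. It follows that
$T_{c,m}/\Lambda$ agrees outside $c$ with a vector $u'$ of norm at most
$\delta^m$.

For $m=1$ and $\Lambda=\one$, these two facts give
$T_{c,1}-u'=\one_c(\one-u-u')$. Hence
$\|\one_c\|\le(r+\delta)/(1-2\delta)\le2r$. For general $m$ and
$\Lambda$, multiply $u$ by $\one_c$ and $u'$ by $\one-\one_c$.
\end{proof}

\section{Nearby hypotheses}
\label{sec:near}

Choose a reference hypothesis $\theta_c$ in each cluster. In this
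section $c$ is fixed, and
\[
 \mu=p_{\theta_c},\qquad
 Y(\omega)=\one_c\Bigl(\frac{p(\omega)}{\mu(\omega)}-\one\Bigr),\qquad
 \kappa(u)=\min\{u,u^2\}.
\]
Note that $\sum_{\Omega_i}\mu Y=0$ for each $i$, and that
$\kappa(\lambda u)\le\lambda^2\kappa(u)$ for $\lambda\ge1$, $u\ge0$.

\subsection{Summability of the scores}

Although $\mu$ has total mass $n$, the following bound does not involve
$n$.

\begin{proposition}[Summability]
\label{prop:scores}
One has $\sum_\Omega\mu\,\kappa(\|Y\|)\le r^{38}$.
\end{proposition}

\begin{proof}
Otherwise there is $\lambda>r^{19}$ with
$\sum\mu\,\kappa(\|Y\|/\lambda)=1$. By \eqref{eq:auerbach}, one of the
functionals $v=v_l$ satisfies
$\sum\mu\,\kappa(|v(Y)|/\lambda)\ge M^{-3}$. Let $\psi$ be
$v(Y)/\lambda$ clipped to $[-1,1]$, and put $a=\sum\mu\psi Y$. Then
\begin{equation}
 \sum\mu\psi^2\le1,\qquad
 \sum\mu|\psi|\,\|Y\|\le\lambda,\qquad
 \|a\|\ge v(a)\ge\lambda r^{-3}.
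 \label{eq:psi}
\end{equation}
The vector $a$ vanishes outside $c$. For $\theta\in c$ we have
$a_\theta=\sum\psi(p_\theta-\mu)$ and
\[
 |p_\theta-\mu|\le(\sqrt{p_\theta}-\sqrt\mu)^2
 +2\sqrt\mu\,|\sqrt{p_\theta}-\sqrt\mu|.
\]
Cauchy--Schwarz gives $\|a\|_\infty\le2r^7+2\sqrt{2r^7}\le5r^7$.

We bound $\|a\|$ by comparing $e^{\ii ta}$ with a characteristic
function. Let $0\le t\le\tau:=1/(7r\sqrt\lambda)$, and put
\[
 \chi_i=\sum_{\Omega_i}\mu e^{\ii t\psi},\qquad
 d_i=\chi_i^{-1}\sum_{\Omega_i}\mu\,(e^{\ii t\psi}-1)\,Y.
\]
We have $|\chi_i-1|\le t$ and
$\prod_i|\chi_i|\ge1-\frac12t^2\sum\mu\psi^2\ge\frac12$. The function
$\phi_i(x)=e^{\ii t\psi(x_i)}-1$ is bounded by $t$, and
$\chi_id_i=\one_c(P^1\phi_i-(\chi_i-1)\one)$. Thus
$\|d_i\|\le8r^2t\le1/2$. By \eqref{eq:psi},
\[
 \sum_i\|d_i\|\le2\lambda t,\qquad
 \Bigl\|\sum_id_i-\ii ta\Bigr\|
 \le\sum\mu\|Y\|\bigl(2t^2|\psi|+\tfrac12t^2\psi^2\bigr)\le3\lambda t^2.
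\]
It follows that
\[
 \Bigl\|\sum_i\log(\one+d_i)-\ii ta\Bigr\|\le(16r^2+3)\lambda t^2\le1.
\]
On $c$ we have $\chi_i(\one+d_i)=\sum_{\Omega_i}p\,e^{\ii t\psi}$.
Hence, with $\phi(x)=\exp(\ii t\sum_i\psi(x_i))$,
\[
 \prod_i(\one+d_i)=\one-\one_c+\frac{\one_c\,P^1\phi}{\prod_i\chi_i}.
\]
This vector has norm at most $5r^2$, so $\|e^{\ii ta}\|\le14r^2$ for
$0\le t\le\tau$. Apply Lemma~\ref{lem:markov} to $\tau a$, noting that
$\beta\le r$ and $M\le r$. We obtain
\[
 \lambda r^{-3}\le\|a\|\le14r^3\bigl(5r^7+2r^2/\tau\bigr)
 =70r^{10}+196r^6\sqrt\lambda.
\]
This contradicts $\lambda>r^{19}$.
\end{proof}

\subsection{Exceptional and ordinary observations}

Define the exceptional set of the cluster by
\[
 R=\{\|Y\|>1/r\}\cup
 \bigcup_{\theta\in c,\ \sigma\notin c}\{w^0_{\theta\sigma}<1/2\}.
\]
The first set has $\mu$-mass at most $r^{40}$. Outside it,
$\mu\le2p_\theta$ for $\theta\in c$, so by Lemma~\ref{lem:truncation}
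the other sets add at most $16r^7$. Using $u\le1+\kappa(u)$ and
$\one_cp=\mu(\one_c+Y)$, we get
\begin{equation}
 \mu(R)\le2r^{40},\qquad
 \sum_R\mu\|Y\|\le3r^{40},\qquad
 \sum_R\|\one_cp\|\le r^{42}.
 \label{eq:R}
\end{equation}
For a count vector $y$, put
\[
 \Lambda=\prod_{\omega\notin R}
 \Bigl(\frac{p(\omega)}{\mu(\omega)}\Bigr)^{y_\omega},\qquad
 b=\one_c\log\Lambda,\qquad
 \ell=\sum_{\omega\in R}y_\omega,
\]
so that
\begin{equation}
 F(y)=F_{\theta_c}(y)\,\Lambda\prod_{\omega\in R}
 \Bigl(\frac{p(\omega)}{\mu(\omega)}\Bigr)^{y_\omega}.
 \label{eq:factor}
\end{equation}
We measure the size of the ordinary part of $y$ by
\[
 V=e^{4\|b\|}+\|\Lambda\|+\sum_{\theta\in c,\ \sigma\notin c}
 \Lambda_\theta(\Lambda_\theta/\Lambda_\sigma)^{s_0(\theta,\sigma)}.
\]
Let $\E_c$ and $\Pp_c$ refer to the law $F_{\theta_c}$. Under this law
the counts in $R$ are independent of $\Lambda$, $b$ and $V$.

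\begin{lemma}[Moment bounds]
\label{lem:moments}
One has
\[
 \E_ce^{4\|b\|}\le1+2r^{-9},\qquad
 \sum_y\|F(y)\|\le8r^2,\qquad
 \E_cV\le r^3.
\]
\end{lemma}

\begin{proof}
Outside $R$, put $\xi=\log(\one+Y)$. Then
$b=\sum_{\omega\notin R}y_\omega\xi(\omega)$ and $\|\xi\|\le2/r$. Since
$\sum_\Omega\mu Y=0$, Proposition~\ref{prop:scores} and \eqref{eq:R}
give
\[
 \Bigl\|\sum_{\Omega\setminus R}\mu\xi\Bigr\|\le4r^{40},\qquad
 \sum_{\Omega\setminus R}\mu\|\xi\|^2\le4r^{38}.
\]
Let $X_l=4Mv_l(b)$. As $|8Mv_l(\xi)|\le16$, the Poisson moment
generating function satisfies
\[
 \log\E_ce^{\pm2X_l}
 =q\sum_{\Omega\setminus R}\mu\,(e^{\pm8Mv_l(\xi)}-1)
 \le q\,(32r^{41}+256e^{16}r^{40})\le r^{-18}.
\]
The inequality $(e^{|x|}-1)^2\le e^{2x}+e^{-2x}-2$ now yields
$\E_ce^{|X_l|}\le1+2r^{-9}$. By \eqref{eq:auerbach} and convexity,
$e^{4\|b\|}\le M^{-1}\sum_le^{|X_l|}$. This proves the first bound.

Since $\one_c\Lambda=\one_ce^b$, formulas \eqref{eq:factor} and
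\eqref{eq:R} give
\[
 \sum_y\|\one_cF(y)\|
 \le2r\,\E_ce^{\|b\|}\,\exp\Bigl(q\sum_R\|\one_cp\|\Bigr)\le8r.
\]
Summing over the clusters proves the second bound. It implies
\[
 \E_c\|\Lambda\|=e^{q\mu(R)}\sum_{y:\,\ell=0}\|F(y)\|\le16r^2.
\]
Finally, let $\theta\in c$, $\sigma\notin c$ and
$w=w^0_{\theta\sigma}$. Because $p_\theta$ and $\mu$ have the same
total mass, Lemma~\ref{lem:truncation} gives
\[
 \E_c\,\Lambda_\theta(\Lambda_\theta/\Lambda_\sigma)^{s_0(\theta,\sigma)}
 =\exp\Bigl(q\sum_{\Omega\setminus R}(p_\theta/w-\mu)\Bigr)
 \le e^{q(5H_0+\mu(R))}\le2.
\]
Thus $\E_cV\le2+18r^2\le r^3$.
\end{proof}

\section{Two comparisons with the Poisson sample}
\label{sec:comparison}

\subsection{Comparison up to a small loss}

We keep the notation of Section~\ref{sec:near}. The first step is to
extract one exceptional observation from a replication $x$. Mark each
index independently with probability $r^{-43}$, and report $x_i$ for
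the first marked $i$ with $x_i\in R$, if there is one. The probability
vector of reporting $\omega\in R\cap\Omega_i$ is
$r^{-43}p(\omega)g_\omega$, where
\[
 g_\omega=\prod_{i'<i}\bigl(\one-r^{-43}p(R\cap\Omega_{i'})\bigr).
\]
The vector $g_\omega$ is the expectation of a $[0,1]$-valued function on
$\cX$, so $\|g_\omega\|\le r$. By \eqref{eq:R},
$\|\one_c\log g_\omega\|\le2/r\le1$. Thus
$\hat g_\omega=g_\omega\exp(-\one_c\log g_\omega)$ equals one on $c$ and
has norm at most $3r$. For excessive $\Phi$, Lemma~\ref{lem:harnack}
and \eqref{eq:tests} give
\begin{equation}
 \sum_{\omega\in R}\Phi\bigl(a\,p(\omega)\hat g_\omega\bigr)
 \le e^2r^{44}\Phi(a)\le r^{45}\Phi(a),\qquad a\ge0.
 \label{eq:extract}
\end{equation}

Less typical outcomes $y$ require a more reliable test of the cluster.
Let $\nu$ be the least nonnegative integer with $V\le r^{20(\nu+1)}$,
and put $m=1+\nu+\ell$. By Lemma~\ref{lem:moments},
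\begin{equation}
 \Pp_c(\nu\ge j)\le r^{3-20j},\qquad j\ge1.
 \label{eq:nu}
\end{equation}
For $\theta\in c$ and $\sigma\notin c$, the bound
$\Lambda_\theta\ge e^{-\|b\|}$ gives
$\Lambda_\sigma^{-s_0(\theta,\sigma)}\le Ve^{2\|b\|}\le V^2$. Hence
$\Lambda$ satisfies \eqref{eq:moderate}. Define the nonnegative vector
\[
 z_c(y)=\frac{e^b\,T_{c,m}}{\Lambda}
 \prod_{\omega\in R}\hat g_\omega^{\,y_\omega}.
\]
On $c$ it equals $T_{c,m}$, and outside $c$ the factor $e^b$ equals one.
Lemma~\ref{lem:clusters} therefore gives, for every $y$,
\begin{equation}
 \|z_c(y)-\one_c\|\le2r\delta^m+(3r)^{\ell+1}\delta^m
 \le2(3r\delta)^m\le6r\delta.
 \label{eq:z}
\end{equation}

\begin{proposition}[Comparison for excessive functions]
\label{prop:excessive}
Every excessive $\Phi$ satisfies
\[
 \sum_y\Phi(F(y))\le\Bigl(1+\frac1r\Bigr)\sum_{x\in\cX}\Phi(P(x)).
\]
\end{proposition}

\begin{proof}
Write $W=\sum_x\Phi(P(x))$ and $z(y)=\sum_cz_c(y)$. By \eqref{eq:z},
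$\|z(y)-\one\|\le6r^2\delta$, so $\|\log z(y)\|\le r^{-3}$.
Lemma~\ref{lem:harnack} and subadditivity give
\begin{equation}
 \Phi(F(y))\le e^{2r^{-3}}\sum_c\Phi\bigl(F(y)z_c(y)\bigr).
 \label{eq:split}
\end{equation}
Fix $c$. By \eqref{eq:factor},
\[
 F(y)z_c(y)=F_{\theta_c}(y)\,e^b\,T_{c,1+\nu+\ell}
 \prod_{\omega\in R}
 \Bigl(\frac{p(\omega)\hat g_\omega}{\mu(\omega)}\Bigr)^{y_\omega}.
\]
Remove $e^b$ by Lemma~\ref{lem:harnack}, write out the Poisson law of
the points in $R$, and apply \eqref{eq:extract} once for each point:
\begin{align*}
 \sum_y\Phi\bigl(F(y)z_c(y)\bigr)
 &\le\E_c\Bigl[e^{2\|b\|}\sum_{l\ge0}\frac{q^l}{l!}
   \sum_{\omega_1,\ldots,\omega_l\in R}
   \Phi\Bigl(T_{c,1+\nu+l}\prod_{u=1}^lp(\omega_u)\hat g_{\omega_u}\Bigr)
   \Bigr]\\
 &\le\E_c\Bigl[e^{2\|b\|}\sum_{l\ge0}\frac{r^{-15l}}{l!}\,
   \Phi(T_{c,1+\nu+l})\Bigr].
\end{align*}
The term with $\nu=l=0$ contributes at most $(1+2r^{-9})\Phi(T_{c,1})$.
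In the other terms use $\Phi(T_{c,1+\nu+l})\le r^{\nu+l}W$, which
follows from \eqref{eq:tests}. By Cauchy--Schwarz and \eqref{eq:nu},
these terms contribute at most
\[
 \Bigl(4r^{-14}+2\sum_{j\ge1}r^j\sqrt{2r^{3-20j}}\Bigr)W\le r^{-7}W.
\]
The events defining the vectors $T_{c,1}$ are disjoint, so
$\sum_c\Phi(T_{c,1})\le W$. Summing \eqref{eq:split} over $y$ gives the
bound $e^{2r^{-3}}(1+2r^{-9}+r^{-6})W\le(1+1/r)W$.
\end{proof}

\subsection{A kernel with bounded relative density}

\begin{proposition}[Fallback kernel]
\label{prop:fallback}
There is a Markov kernel from $\cX$ to the count vectors whose output,
when it is applied to $\cE$, has probability vectors $Q(y)$ satisfying
\[
 \|Q(y)/F(y)\|\le r^8\qquad\text{for all }y.
\]
\end{proposition}

\begin{proof}
We first define the sets on which the output will be concentrated. For
a cluster $c$, let $\cY_c=\{y:\nu=\ell=0\}$. By \eqref{eq:R} and
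\eqref{eq:nu}, $F_{\theta_c}(\cY_c)\ge1/2$. For $j\ge1$ and
$\theta\in\Theta$, write $L=F(y)/F_\theta(y)$ and let
\[
 \cY_{j,\theta}=\Bigl\{y:\|L\|+\sum_{\sigma\in\Theta}
 L_\sigma^{-s_j(\theta,\sigma)}\le e^{t_j/100}\Bigr\}.
\]
To estimate its probability under $F_\theta$, condition $y$ to vanish on
$\bigcup_\sigma\{w^j_{\theta\sigma}<1/2\}$. By
Lemma~\ref{lem:truncation}, this event has probability at least
$e^{-8qMH_j}$, and the conditional mean of each
$L_\sigma^{-s_j(\theta,\sigma)}$ is at most $e^{13qMH_j}$. By
Lemma~\ref{lem:moments}, the conditional mean of $\|L\|$ is at most
$8r^2e^{8qMH_j}$. Since $qMH_j\le8r^{-58}t_j$, these means add up to at
most $\frac12e^{t_j/100}$. Markov's inequality gives
\begin{equation}
 F_\theta(\cY_{j,\theta})\ge\tfrac12e^{-8qMH_j}\ge e^{-t_j/100}.
 \label{eq:Ymass}
\end{equation}

Given one replication, find the least level $j$ at which some hypothesis
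is accepted, and let $\theta$ be the first such hypothesis. If $j=0$ and
$\theta\in c$, draw $y$ from $F_{\theta_c}$ conditioned on $\cY_c$. If
$j\ge1$, draw $y$ from $F_\theta$ conditioned on $\cY_{j,\theta}$.

At level $0$, the cluster $c$ contributes to $Q(y)/F(y)$ only for
$y\in\cY_c$. Its contribution is then
\[
 \frac{T_{c,1}}{\Lambda\,F_{\theta_c}(\cY_c)}
 =\frac{z_c(y)\,e^{-b}}{F_{\theta_c}(\cY_c)}.
\]
Here $\|z_c(y)\|\le3r$ by \eqref{eq:z}, and
$e^{\|b\|}\le V^{1/4}\le r^5$. The contributions of all clusters thus
have total norm at most $6r^7$.

Now let $j\ge1$, let $U$ be the event that $(j,\theta)$ is selected, and
take $y\in\cY_{j,\theta}$. We check the hypotheses of
Lemma~\ref{lem:division} with $S=\Theta$, denominator $L$ and
$\eta=e^{-t_j/3}$. Clearly $\eta\|L\|\le1$. If $h(\theta,\sigma)\ge H_j$,
let $U_{\sigma,B}$ be the event that $B$ votes for $\theta$ at level
$j$. By \eqref{eq:false},
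\[
 P_\sigma(U_{\sigma,B})/L_\sigma
 \le e^{-0.99\,t_j/s_j(\theta,\sigma)}\le\eta.
\]
Otherwise $s_j(\theta,\sigma)=1/2$, and we let $U_{\sigma,B}$ be the
event that $B$ does not vote for $\sigma$ at level $j-1$. By
\eqref{eq:miss},
\[
 P_\sigma(U_{\sigma,B})/L_\sigma\le Me^{-t_j/2+t_j/50}\le\eta.
\]
On $U$, the hypothesis $\theta$ is accepted at level $j$ and nothing is
accepted at level $j-1$. So in both cases at least $M$ of these events
occur. The lemma and \eqref{eq:Ymass} bound the contribution of
$(j,\theta)$ by
\[
 \frac{\|P^1(U)/L\|}{F_\theta(\cY_{j,\theta})}
 \le(4M)^Mr\,e^{-t_j/3+t_j/100}\le e^{-t_j/4}.
\]
The sum over $j\ge1$ and $\theta$ is at most one, and $6r^7+1\le r^8$.
\end{proof}

\section{Completion of the proof}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $Q$ be as in Proposition~\ref{prop:fallback}, put $\eta=r^{-9}$, and
define
\[
 F'(y)=\frac{F(y)-\eta Q(y)}{1-\eta}.
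\]
Since $\|\eta Q(y)/F(y)\|\le1/r$, these vectors are nonnegative. They
sum to $\one$, and so define an experiment $\cF'$.

For a polyhedral generator $\varphi\ge0$, let
\[
 \Phi(a)=\sum_{j\ge0}r^{-j}\sum_{x^1,\ldots,x^j\in\cX}
 \varphi\bigl(aP(x^1)\cdots P(x^j)\bigr).
\]
The series converges because $\varphi$ is bounded by a linear function.
We have $\Phi\ge\varphi$ and
$\sum_x\Phi(aP(x))=r(\Phi(a)-\varphi(a))$, so $\Phi$ is excessive.
Moreover,
\[
 \sum_x\Phi(P(x))=\sum_{j\ge0}r^{-j}\Dp(\cE^{\otimes(j+1)})
 =\frac{\Dp(\cE^{\otimes G_1})}{1-1/r}.
\]
Lemma~\ref{lem:harnack} and Proposition~\ref{prop:excessive} give
\[
 \Dp(\cF')\le\frac{1+2/r}{1-\eta}\sum_y\Phi(F(y))
 \le\frac{\Dp(\cE^{\otimes G_1})}{1-6/r}.
\]
Now $(1-6/r)\Dp(\cF')$ is the divergence of the experiment that returns
an erasure symbol with probability $6/r$ and otherwise performs $\cF'$.
By the Blackwell--Sherman--Stein theorem, a kernel produces this
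experiment from $\cE^{\otimes G_1}$.

Run that kernel ten times independently, and keep the first output that
is not erased. Under every hypothesis, all ten outputs are erased with
probability $(6/r)^{10}\le\eta$. An additional independent erasure
raises this probability to exactly $\eta$. In case of erasure, apply the
kernel of Proposition~\ref{prop:fallback} to one fresh replication. The
final output has probability vectors
\[
 (1-\eta)F'(y)+\eta Q(y)=F(y).
\]
We have thus produced $\Pi_q$ from $1+G_1+\cdots+G_{10}$ replications of
$\cE$.
\end{proof}

\end{document}
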